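# The Landau–Pekar limit of the Fröhlich dynamics without energy assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Fröhlich Hamiltonian without ultraviolet cutoff, in the mean-field limit and in dimension $d\ge3$. We prove that Wigner measures are transported by the Landau–Pekar flow on $L^2\oplus L^2$ whenever the rescaled particle and phonon numbers are tight. No bound on the kinetic energy is needed, and neither tightness condition can be dropped. For condensates we prove the depletion bound $O(1/N)$ for all data in $L^2\oplus L^2$. This rate was previously known for $H^3$ condensates and weighted $L^2$ fields.

## 1. Introduction

### Setting

Let $d\ge3$, $L^2=L^2(\mathbb R^d)$ and $Z=L^2\oplus L^2$. Let $\mathcal F$ be the bosonic Fock space over $L^2$. For $\varepsilon\in(0,1]$, the particle and phonon fields on $\mathcal F\otimes\mathcal F$ satisfy $[\psi_x,\psi_y^*]=\varepsilon\delta(x-y)$ and $[a_k,a_l^*]=\varepsilon\delta(k-l)$. Put
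$$N_1=\int\psi_x^*\psi_x\,dx,\qquad N_2=\int a_k^*a_k\,dk=\varepsilon\mathcal N,\qquad v(k)=|k|^{-\frac{d-1}2},\qquad G_x(k)=v(k)e^{-ik\cdot x}.$$
The Fröhlich Hamiltonian $H$ is defined on each $n$-particle sector as the form sum
$$\varepsilon^{-1}H=\sum_{j=1}^n\big(-\Delta_j+a(G_{x_j})+a^*(G_{x_j})\big)+\mathcal N .$$
We write $H_0$ for its free part. The Landau–Pekar equations are
$$i\partial_tu=-\Delta u+A_\alpha u,\qquad i\partial_t\alpha=\alpha+\int G_x|u(x)|^2dx,\qquad A_\alpha(x)=2\operatorname{Re}\langle G_x,\alpha\rangle. \tag{LP}$$
Gautier [G] proved that every datum in $Z$ has a unique solution in $C(\mathbb R;Z)$ with $u\in L^2_{\rm loc}L^{2d/(d-2)}$. The solution depends continuously on the datum and conserves $\|u\|_2$. We denote the flow by $\Phi_t$.

For $\xi=(f,g)\in Z$, let $\Pi(\xi)=\psi(f)+\psi^*(f)+a(g)+a^*(g)$ and $\mathcal W(\xi)=e^{i\Pi(\xi)}$. Let $\rho_\varepsilon$ be density matrices indexed by a sequence $\varepsilon\to0$, and let $\mu$ be a Borel probability measure on $Z$. We write $\rho_\varepsilon\to\mu$, and call $\mu$ a Wigner measure, if
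$$\operatorname{Tr}\rho_\varepsilon\mathcal W(\xi)\to\int e^{2i\operatorname{Re}\langle\xi,z\rangle}d\mu(z)\qquad\text{for all }\xi\in Z .$$
Set $\rho_\varepsilon(t)=e^{-itH/\varepsilon}\rho_\varepsilon e^{itH/\varepsilon}$.

### Previous results

Gautier [G], following the approach of Ammari and Falconi [AF], proved that $\rho_\varepsilon\to\mu_0$ implies $\rho_\varepsilon(t)\to(\Phi_t)_\#\mu_0$ under the assumptions
$$\operatorname{Tr}\rho_\varepsilon N_1^k\le C^k\quad\text{for all }k,\qquad \operatorname{Tr}\rho_\varepsilon H_0\le C. \tag{1.1}$$
These force $\mu_0$ to be carried by $H^1\oplus L^2$, with bounded mass and finite mean energy.

Rates are known for condensates of $N=1/\varepsilon$ particles in $d=3$. Write $L^2_s=L^2(\langle k\rangle^{2s}dk)$.

- Leopold, Mitrouskas and Seiringer [LMS] treat $(u_0,\alpha_0)\in H^2\oplus L^2_1$. They obtain a depletion of order $N^{-1/2}e^{C(1+|t|)^3}$, under a condition on the energy variance.
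- Leopold [L] obtains the order $N^{-1}$ for $(u_0,\alpha_0)\in H^3\oplus L^2_2$. His bound also involves the initial kinetic energy of the non-condensed particles, and its time factor is bounded by $e^{C(1+|t|^9)}$. For such data he also proves convergence in a Sobolev trace norm and a norm approximation, which we do not address.

### New results

**Theorem 1.** *Assume that $\rho_\varepsilon\to\mu_0$ and*
$$\lim_{R\to\infty}\limsup_{\varepsilon\to0}\operatorname{Tr}\big[\rho_\varepsilon\mathbf 1(N_1+N_2>R)\big]=0. \tag{T}$$
*Then for every $t\in\mathbb R$ the states $\rho_\varepsilon(t)$ satisfy* (T)*, and $\rho_\varepsilon(t)\to(\Phi_t)_\#\mu_0$.*

Apply this forwards and backwards in time to a family satisfying (T). It shows that the set of Wigner measures at time $t$ is the image under $\Phi_t$ of the set at time $0$. Since (1.1) implies (T), Theorem 1 contains the main theorem of [G]. Every Borel probability measure on $Z$ now occurs as $\mu_0$, by mixing coherent states.

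**Theorem 2.** *Let $\varepsilon=1/N$, let $(u_0,\alpha_0)\in Z$ with $\|u_0\|_2=1$, and let $(u_t,\alpha_t)=\Phi_t(u_0,\alpha_0)$. Let $\Psi\in D(\mathcal N^{1/2})$ be a normalized $N$-particle state and $\Psi_t=e^{-itH/\varepsilon}\Psi$. With $q_t=1-|u_t\rangle\langle u_t|$ acting on the first particle, put*
$$\beta(t)=\|q_t\Psi_t\|^2+\int\|(a_k-\alpha_t(k))\Psi_t\|^2dk .$$
*Then*
$$\beta(t)\le Ce^{C|t|}\big(\beta(0)+N^{-1}\big),$$
*where $C$ depends only on $d$ and on an upper bound for $\sup_{|s|\le|t|}\|\alpha_s\|_2$. If $u_0\in H^1$, then $C$ can be chosen independent of $t$.*

The quantity $\beta$ is the counting functional of [P, LP]. It vanishes at $t=0$ when $\Psi$ is the product of $u_0^{\otimes N}$ and the coherent state of $\alpha_0$. The $k$-particle reduced density matrix is within $2\sqrt{k\beta(t)}$ of $|u_t\rangle\langle u_t|^{\otimes k}$ in trace norm.

Without an energy bound, it is not evident that the phonon number even stays finite. The next result replaces energy conservation.

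**Theorem 3.** *Let $w=(1+N_2)^{1/2}$, $k\in\mathbb N$ and $R>0$. There is $C=C(d,k,R)$ such that $\|w^ke^{-itH/\varepsilon}w^{-k}\|\le Ce^{C|t|}$ on every sector with $\varepsilon n\le R$.*

Finally, both parts of (T) are needed. Note that $\Phi_t(0)=0$.

**Theorem 4.** *In each of the following two classes there are states with $\rho_\varepsilon\to\delta_0$ but $\rho_\varepsilon(t)\not\to\delta_0$ for some $t>0$:*

*(a) states with $N_2=0$;*

*(b) states with $N_1\le2$.*

### Method

We first prove smoothing estimates for one particle in the quantized field, with precise powers of $w$ (Sections 3 and 4). We then compare the $n$-body evolution of an observable of particle $j$ with its one-body evolution (Section 5). In this comparison another particle $l$ enters only through a commutator with the field at $x_l$. That commutator inserts a Coulomb potential with a frozen centre into the one-body problem, where it is controlled by smoothing. The total loss is one power of $w$, so a linear Gronwall inequality closes. The Gross transform is not used.

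Smoothing estimates go back to Kato [K]. They were used in mean-field limits with Coulomb pair interaction in [FKS]. Identifying the Wigner measure through a Liouville equation and a superposition principle follows [AN2, AL, G].

Complex conjugation in position space reverses time in both the quantum and the classical dynamics. We therefore consider only $t\ge0$.

## 2. Preliminaries

**Cutoff.** For $\sigma\ge1$ let $v_\sigma=ve^{-|k|^2/\sigma^2}$, and define $H_\sigma$ with $v_\sigma$ in place of $v$. The Lieb–Yamazaki bound [LY, GW] controls an interaction with form factor $g$, as a form relative to $H_0+1$, by $C_{n,\varepsilon}\|\langle k\rangle^{-1}g\|_2$. Hence $H_\sigma\to H$ in the norm resolvent sense on each sector. For fixed $\varepsilon$ it follows that
$$e^{-itH_\sigma/\varepsilon}\to e^{-itH/\varepsilon}\quad\text{strongly, locally uniformly in }t. \tag{2.1}$$
The function $W(x)=\int v_\sigma^2e^{ik\cdot x}dk$ is a Gaussian average of $c_d|x|^{-1}$. Thus $0<W(x)\le C|x|^{-1}$, uniformly in $\sigma$.

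**Classical estimates.** The Sobolev inequality, its dual and Hölder's inequality give, with or without cutoff,
$$\|A_\alpha\|_{2d}\le C\|\alpha\|_2,\qquad \|A_\alpha u\|_{\frac{2d}{d+1}}\le C\|\alpha\|_2\|u\|_2,\qquad\Big\|\int G_x\bar uu'\,dx\Big\|_2\le C\|u\|_2\|u'\|_{\frac{2d}{d-1}}. \tag{2.2}$$
By the Strichartz estimates [KT], a source in $L^{4/3}_tL^{2d/(d+1)}$ has its Schrödinger Duhamel integral in $C_tL^2\cap L^4_tL^{2d/(d-1)}\cap L^2_tL^{2d/(d-2)}$.

Take a time interval whose length is small in terms of the size of the datum. On it, the Duhamel maps for all $\sigma\in[1,\infty]$ are uniform contractions of one ball in $(C_tL^2\cap L^4_tL^{2d/(d-1)})\times C_tL^2$. They converge pointwise as $\sigma\to\infty$, so their fixed points converge. Iterating, the solutions $z^\sigma$ of the cutoff equations with datum $z_0$ satisfy
$$z^\sigma_t\to\Phi_t(z_0)\quad\text{in }Z,\text{ locally uniformly in }t. \tag{2.3}$$

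The flow preserves $H^1\oplus L^2$ and the energy $\mathcal E(u,\alpha)=\|\nabla u\|_2^2+\|\alpha\|_2^2+\int A_\alpha|u|^2$; see [G]. By (2.2) and the Gagliardo–Nirenberg inequality,
$$\mathcal E(u,\alpha)\ge\tfrac12\big(\|\nabla u\|_2^2+\|\alpha\|_2^2\big)-C\|u\|_2^6. \tag{2.4}$$

We use two further published results.

**(AN)** [AN1, Theorem 6.2]. Suppose $\operatorname{Tr}\rho_\varepsilon(N_1+N_2)^k\le C_k$ for all $k$. Then a subsequence has a Wigner measure $\mu$, and $\int\|z\|^{2k}d\mu$ is bounded in terms of $C_k$.

**(AT)** [AT, Theorem 7.1]. Let $(\nu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures on $\mathbb R^{\mathbb N}$. Let $c=(c^i)$ be a Borel vector field with $\int_0^T\!\int|c^i|\,d\nu_tdt<\infty$ for each $i$. Suppose $\partial_t\nu+\operatorname{div}(c\nu)=0$ against smooth cylindrical functions. Then there is a probability measure on $C([0,T];\mathbb R^{\mathbb N})$ with time marginals $\nu_t$, concentrated on coordinatewise absolutely continuous solutions of $\dot\gamma^i=c^i(t,\gamma)$.

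**Convention.** In Sections 3–6 we work with $\sigma<\infty$, and $G_x$ is built from $v_\sigma$. All constants are independent of $\sigma$ and $\varepsilon$. Auxiliary Hilbert spaces are denoted by $\mathcal K,\mathcal K'$. Operators act as the identity on any additional tensor factor.

## 3. Smoothing for the free particle

Let $I=[t_0,t_1]$ have length at most $1$. Let $S(t):L^2_x\otimes\mathcal K\to\mathcal K'$, $t\in I$, be a bounded, strongly measurable family. Consider factorizations $S(t)=S_0(t)(1\otimes B)$, with $B$ bounded from $\mathcal K$ to some Hilbert space, and functions $\kappa$ such that
$$\|S_0(t)e^{i(t-s)\Delta}S_0(s)^*\|\le\kappa(t-s)\qquad(t\ne s).$$
With $\vartheta(\tau)=(1+|\tau|^{-1/4})e^{-|\tau|}$ and $\lambda\ge1$, define
$$[S]_\lambda=\inf\ \|B\|\Big(\int_{-1}^1\vartheta(\lambda\tau)\kappa(\tau)\,d\tau\Big)^{1/2},$$
the infimum being over all such choices. This is nonincreasing in $\lambda$.

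**Lemma 3.1.** *Let*
$$E_\lambda\psi(t)=e^{(t-t_0)(i\Delta-\lambda)}\psi,\qquad \mathcal I_\lambda g(t)=\int_{t_0}^te^{(t-s)(i\Delta-\lambda)}g(s)\,ds.$$
*Then*
$$\|SE_\lambda\psi\|_{L^2(I)}\le C[S]_\lambda\|\psi\|,\qquad\|S\,\mathcal I_\lambda S'^*f\|_{L^2(I)}\le C[S]_\lambda[S']_\lambda\|f\|_{L^2(I)} .$$

*Proof.* The factor $1\otimes B$ commutes with the free evolution, so we may take $B=1$. The kernel of $(SE_\lambda)(SE_\lambda)^*$ is bounded by $e^{-\lambda|t-s|}\kappa(t-s)$. Young's inequality gives the first bound.

For the second, extend $S$ and $S'$ by zero outside $I$. Let $\mathcal Q$ be convolution in time with $j(t)e^{it\Delta}$, where $j(t)=(\pi t)^{-1/2}e^{-\lambda t}\mathbf 1_{t>0}$. Since $j*j=e^{-\lambda t}\mathbf 1_{t>0}$, we have $S\mathcal I_\lambda S'^*=(S\mathcal Q)(S'\mathcal Q^*)^*$.

Both $\mathcal Q\mathcal Q^*$ and $\mathcal Q^*\mathcal Q$ are convolution with $e^{it\Delta}$ times
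$$\frac1\pi\int_0^\infty s^{-1/2}(s+|t|)^{-1/2}e^{-\lambda(2s+|t|)}ds\le C\vartheta(\lambda t).$$
Young's inequality, applied to $S\mathcal Q\mathcal Q^*S^*$ and $S'\mathcal Q^*\mathcal QS'^*$, finishes the proof. ∎

Define $\mathsf G:L^2_x\to L^2_k\otimes L^2_x$ by $(\mathsf G\psi)(k,x)=G_x(k)\psi(x)$. Regard $a=(a_k)_k$ as a map $\mathcal F\to L^2_k\otimes\mathcal F$, so that $a^*a=N_2$. Then
$$D:=a(G_x)=\mathsf G^*a .$$
Let $D_m$ be the restriction of $D$ to the sector $\mathcal N=m$.

Fix a radial $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. For $\Lambda\ge1$ put $\chi_\Lambda=\chi(\cdot/\Lambda)$. A superscript $>$ means that $v_\sigma$ is replaced by $v^>=v_\sigma(1-\chi_\Lambda)$. Write $p=-i\nabla$.

**Lemma 3.2.**

*(a) $[1]_\lambda\le C\lambda^{-1/2}$.*

*(b) $[\mathsf G^*]_\lambda+\sup_y[W^{1/2}(\cdot-y)]_\lambda\le C\lambda^{-1/4}$, and $[D_m]_\lambda\le C(\varepsilon m)^{1/2}\lambda^{-1/4}$.*

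*(c) For bounded potentials $A(t)$, one has $[A]_\lambda\le C\lambda^{-1/4}\sup_t\|A(t)\|_{2d}$.*

*(d) As $\Lambda\to\infty$, $\sup_\sigma[(\mathsf G^>)^*]_1\to0$. Also $[(1-\chi_\Lambda(p))V(x)]_1\to0$ for every Schwartz function $V$.*

*Proof.* For (a), take $\kappa=1$. For (b) and (c) it suffices to obtain $\kappa(\tau)=C|\tau|^{-1/2}$, with the appropriate constant.

The operator $\mathsf G^*e^{i\tau\Delta}\mathsf G$ is the Fourier multiplier
$$\int v_\sigma(k)^2e^{-i\tau|p-k|^2}dk=\int_{S^{d-1}}\int_0^\infty e^{-2s^2/\sigma^2}e^{-i\tau|p-s\theta|^2}ds\,d\theta .$$
By van der Corput's lemma this is $O(|\tau|^{-1/2})$, uniformly in $p$ and $\sigma$. For $D_m$, take $B=a$ restricted to $\mathcal N=m$.

The explicit Schrödinger kernel gives
$$\big\||x|^{-1/2}e^{i\tau\Delta}|x|^{-1/2}\big\|=|2\tau|^{-1/2}\big\||p|^{-1/2}|x|^{-1/2}\big\|,$$
which is finite by the fractional Hardy inequality. This treats $W^{1/2}$. Part (c) follows from Hölder's inequality and $\|e^{i\tau\Delta}\|_{L^{2d/(d+1)}\to L^{2d/(d-1)}}\le C|\tau|^{-1/2}$.

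For (d), van der Corput's bound also holds for $v^>$, uniformly in $\Lambda$ and $\sigma$. For fixed $\tau\ne0$, integrating by parts outside the ball $|k-p|\le1$ gives
$$\Big|\int(v^>)^2e^{-i\tau|p-k|^2}dk\Big|\le C_\tau\max_{|\gamma|\le d+1}\|\partial^\gamma (v^>)^2\|_\infty\le C_\tau\Lambda^{1-d}.$$
Dominated convergence proves the first claim.

For $\tau\neq0$ the operator $Ve^{i\tau\Delta}\bar V$ is Hilbert–Schmidt. Its compression by $1-\chi_\Lambda(p)$ therefore tends to zero in norm, and is bounded by $\|V\|_\infty^2$. Dominated convergence applies again. ∎

## 4. One particle in the quantized field

Let $A\in C(I;L^\infty)$ be real, with $\sup_t\|A(t)\|_{2d}\le L$. On $L^2_x\otimes\mathcal K\otimes\mathcal F$ put
$$\varphi_t(x)=e^{-it}a(G_x)+e^{it}a^*(G_x),\qquad h(t)=-\Delta+A(t)+\varphi_t(x).$$
Let $U(s,t)$ and $U^0(s,t)$ be the propagators of $h$ and of $-\Delta+A$.

**Domains.** Let $\mathcal D=\bigcap_kD(\mathcal N^k)$. In the interaction picture for the kinetic energy, every generator in Sections 4–6 is strongly continuous in $t$ on $\mathcal D$. It changes $\mathcal N$ by at most one and is bounded by a $\sigma$-dependent multiple of $(\mathcal N+1)^{1/2}$.

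The Dyson series therefore converges on vectors with finitely many phonons. By Gronwall's inequality for $(\mathcal N+1)^k$, the resulting unitary propagators act continuously and strongly differentiably on $\mathcal D$. All differentiations below are performed in this picture and on $\mathcal D$. They require no regularity in $x$.

**Weights.** A *weight* is a positive sequence $\omega$ with $|\log(\omega_{m+1}/\omega_m)|\le c/(m+1)$. We identify it with the operator $\omega_{\mathcal N}$. All products of real powers of
$$w_m=(1+\varepsilon m)^{1/2},\qquad r_m=(\varepsilon(m+1))^{1/2}$$
are weights, with $c$ independent of $\varepsilon$. Since $w_m^2\le m+1$, every weight satisfies
$$\omega_{m+1}\asymp\omega_m,\qquad|\omega_{m+1}^2-\omega_m^2|\le C\omega_m^2w_m^{-2}. \tag{4.1}$$
Constants in this section depend only on $d$, $L$ and $c$.

Put $\lambda_m=w_m^{4/3}$. For a function $\psi(t)$ on $I$ with $m$-phonon components $\psi_m$, define
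$$\mathsf s_m(\psi)=\sup\{\|S\psi_m\|_{L^2(I)}:[S]_{\lambda_m}\le1\},$$
$$\|\psi\|_{X(\omega)}=\sup_{t\in I}\|\omega\psi(t)\|+\big\|\big(\omega_mw_m^{-2/3}\mathsf s_m(\psi)\big)_m\big\|_{\ell^2}.$$

**Proposition 4.1.** *Let $\psi,g\in C(I;\mathcal D)$ and $i\partial_t\psi=h\psi+g$. Suppose that each $g_m$ is a finite sum $\sum_iS_{m,i}^*f_{m,i}$, and put $\nu_m=\sum_i[S_{m,i}]_{\lambda_m}\|f_{m,i}\|_{L^2(I)}$. Then for every weight $\omega$,*
$$\|\psi\|_{X(\omega)}\le C\mathsf E,\qquad\mathsf E:=\|\omega\psi(t_0)\|+\|\omega w^{2/3}\nu\|_{\ell^2}.$$
*The same holds with $h$ replaced by $-\Delta+A$.*

*Proof.* Assume $\mathsf E<\infty$. Fix $t'\in I$ and let $I'=[t_0,t']$. Write $\mathsf n_m=\|\psi_m\|_{L^2(I')}$ and $\mathsf d_m=\|D\psi_m\|_{L^2(I')}$, with $\psi_{-1}=0$.

Let $\Gamma\ge1$ and $\lambda=\Gamma\lambda_m$. Adding and subtracting $\lambda\psi_m$ in the equation gives
$$\psi_m=E_\lambda\psi_m(t_0)+\mathcal I_\lambda\Big(\lambda\psi_m-i\big(A\psi_m+e^{-it}D\psi_{m+1}+e^{it}D_m^*\psi_{m-1}+g_m\big)\Big).$$
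Apply Lemma 3.1 to these five sources, with $S'=1,\ A,\ 1,\ D_m,\ S_{m,i}$ respectively. By Lemma 3.2,
$$\|S\psi_m\|_{L^2(I')}\le C[S]_{\Gamma\lambda_m}\mathsf z_m, \tag{4.2}$$
where $C$ is independent of $\Gamma$ and
$$\mathsf z_m=\|\psi_m(t_0)\|+\nu_m+\Gamma^{1/2}w_m^{2/3}(\mathsf n_m+\mathsf n_{m-1})+\Gamma^{-1/2}w_m^{-2/3}\mathsf d_{m+1}.$$
Taking $S=D_m$ gives
$$\mathsf d_m\le C\Gamma^{-1/4}w_m^{2/3}\mathsf z_m. \tag{4.3}$$

The last term of $\mathsf z_m$ is therefore at most $C\Gamma^{-3/4}\mathsf z_{m+1}$. The norm $\|\omega w^{-2/3}\mathsf z\|_{\ell^2}$ is finite because $\sigma<\infty$ and $\psi\in C(I;\mathcal D)$. By (4.1), we can fix $\Gamma$ so large that this term is absorbed. We obtain
$$\|\omega w^{-2/3}\mathsf z\|_{\ell^2}\le C\big(\mathsf E+\|\omega\psi\|_{L^2(I')}\big). \tag{4.4}$$

Now integrate $\frac d{dt}\|\omega\psi\|^2$ over $I'$. Only $D$, $D^*$ and $g$ contribute. By (4.1)–(4.4),
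$$\begin{aligned}\|\omega\psi(t')\|^2&\le\mathsf E^2+C\sum_m\omega_m^2\big(w_m^{-2}\mathsf n_m\mathsf d_{m+1}+\nu_m\mathsf z_m\big)\\&\le\mathsf E^2+C\big(\|\omega\psi\|_{L^2(I')}+\mathsf E\big)\|\omega w^{-2/3}\mathsf z\|_{\ell^2}\\&\le C\mathsf E^2+C\int_{t_0}^{t'}\|\omega\psi(t)\|^2dt.\end{aligned}$$
Gronwall's inequality bounds $\sup_t\|\omega\psi(t)\|$. The bound on $\mathsf s_m$ then follows from (4.2) and (4.4) with $I'=I$. For $-\Delta+A$, omit the terms containing $D$. ∎

Fix $0\le t\le T\le1$ and take $I=[t,T]$. For $y\in\mathbb R^d$ define
$$\delta_yK=\frac i\varepsilon[\varphi_t(y),K].$$
This is a derivation that commutes with taking adjoints. We suppress its dependence on $t$. The canonical commutation relations give
$$\delta_y\varphi_s(x)=-2\sin(s-t)\,W(x-y). \tag{4.5}$$

**Corollary 4.2.** *Regard $U\psi=U(s,t)\psi$ and $U^0\psi=U^0(s,t)\psi$ as functions of $s\in[t,T]$. Uniformly in $y$,*
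$$\|U\psi\|_{X(\omega)}+\|U^0\psi\|_{X(\omega)}\le C\|\omega\psi\|, \tag{4.6}$$
$$\|(\delta_yU)\psi\|_{X(\omega)}\le C\|\omega w^{2/3}\psi\|, \tag{4.7}$$
$$\|(U-U^0)\psi\|_{X(\omega)}\le C\|\omega rw^{1/3}\psi\|. \tag{4.8}$$

*Proof.* Estimate (4.6) is the case $g=0$ of Proposition 4.1.

By (4.5), $(\delta_yU)\psi$ solves the equation with zero datum and source $-2\sin(s-t)W(x-y)U\psi$. Write $W=W^{1/2}W^{1/2}$. Lemma 3.2(b) gives $\nu_m\le Cw_m^{-2/3}\mathsf s_m(U\psi)$. So (4.7) follows from (4.6) with the weight $\omega w^{2/3}$.

The function $(U-U^0)\psi$ has zero datum and source $(e^{-is}D+e^{is}D^*)U^0\psi$. Use $S=1$ for the first term and $S=D_m$ for the second. Then
$$\nu_m\le Cr_mw_m^{-1/3}\big(w_m^{-2/3}\mathsf s_{m+1}(U^0\psi)+\|\psi_{m-1}\|\big).$$
So (4.8) follows from (4.6) with the weight $\omega rw^{1/3}$. ∎

The field emitted by the particle between times $t$ and $T$ is described by
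$$M(t)=-i\int_t^Te^{is}\,U(s,t)^*\,\mathsf G\,U(s,t)\,ds .$$
This operator adds a tensor factor $L^2_k$. Define $M^0(t)$ in the same way with $U^0$; it does not act on $\mathcal F$.

**Proposition 4.3.** *We have $\|M^0\|\le C$ and, uniformly in $y$,*
$$\|\omega M\psi\|\le C\|\omega w^{1/3}\psi\|,\qquad\|\omega(\delta_yM)\psi\|\le C\|\omega w\psi\|, \tag{4.9}$$
$$\|(M-M^0)\psi\|+\|(U-U^0)(T,t)\psi\|\le C\|r\psi\|. \tag{4.10}$$

*Proof.* For functions $F(s)$ and $\psi(s)$, let $\mathcal B(F,\psi)=-i\int_t^Te^{is}\langle\mathsf G^*F(s),\psi(s)\rangle ds$. Since $[\mathsf G^*]_{\lambda_m}\le Cw_m^{-1/3}$, every weight $\omega'$ satisfies
$$|\mathcal B(F,\psi)|\le C\|F\|_{X(1/\omega')}\|\psi\|_{X(\omega'w^{1/3})}. \tag{4.11}$$

For fixed vectors $F$ and $\psi$ we have $\langle F,M\psi\rangle=\mathcal B(UF,U\psi)$. With (4.6) this gives the first bound in (4.9), and the same bound for $M^0$. Restricting the latter to the phonon vacuum gives $\|M^0\|\le C$.

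Next,
$$\langle F,(\delta_yM)\psi\rangle=\mathcal B((\delta_yU)F,U\psi)+\mathcal B(UF,(\delta_yU)\psi).$$
Use (4.11) with $\omega'=\omega w^{2/3}$ in the first term and $\omega'=\omega$ in the second. By (4.6) and (4.7), both are at most $C\|\omega^{-1}F\|\|\omega w\psi\|$.

Similarly,
$$\langle F,(M-M^0)\psi\rangle=\mathcal B((U-U^0)F,U^0\psi)+\mathcal B(UF,(U-U^0)\psi).$$
Take $\omega'=rw^{1/3}$ in the first term and $\omega'=1$ in the second. By (4.6) and (4.8), the left side of (4.10) is at most $C\|rw^{2/3}\psi\|$. It is also at most $C\|w^{1/3}\psi\|$. Apply the first bound to $\mathbf 1(N_2\le1)\psi$ and the second to $\mathbf 1(N_2>1)\psi$. ∎

## 5. From one particle to many

On $(L^2)^{\otimes n}\otimes\mathcal F$ consider
$$\mathsf H(t)=\sum_{j=1}^nh_j(t)-\frac1\varepsilon\int\varphi_t(y)\varrho_t(y)\,dy,\qquad t\in[0,1], \tag{5.1}$$
where $\varrho\in C([0,1];L^1)$ is real. Let $\mathcal U$ be its propagator and $\Psi(t)=\mathcal U(t,0)\Psi(0)$, with $\Psi(0)\in\mathcal D$. When $A=0$ and $\varrho=0$, we have $\mathcal U(t,0)=e^{it\mathcal N}e^{-itH_\sigma/\varepsilon}$.

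An operator $K$ acting only on particle $j$ and the field commutes with $x_l$ and $\Delta_l$ for $l\ne j$. Hence
$$i[\mathsf H(t),K]=i[h_j(t),K]+\mathcal R_j(K),\qquad\mathcal R_j(K):=\varepsilon\sum_{l\ne j}\delta_{x_l}K-\int(\delta_yK)\,\varrho_t(y)\,dy. \tag{5.2}$$
Here $\delta_{x_l}K$ acts fibrewise in $x_l$. Bounds on $\delta_yK$ that are uniform in $y$ therefore apply to it.

**Lemma 5.1.** *Let $T\in[0,1]$.*

*(a) Let $O$ act on particle $1$ and the field, with $O$ and $O^*$ continuous on $\mathcal D$. Then*
$$\|O\Psi(T)\|\le\|OU_1(T,0)\Psi(0)\|+\int_0^T\big\|\mathcal R_1\big(OU_1(T,t)\big)\Psi(t)\big\|\,dt .$$

*(b) Put $\bar M(t)=-i\int_t^Te^{is}\int G_y\varrho_s(y)\,dy\,ds\in L^2_k$. Then*
$$a\Psi(T)=\mathcal U(T,0)\Big(a+\varepsilon\sum_jM_j(0)-\bar M(0)\Big)\Psi(0)+\varepsilon\sum_j\int_0^T\mathcal U(T,t)\,\mathcal R_j(M_j(t))\Psi(t)\,dt .$$

*Proof.* (a) Let $K(t)=OU_1(T,t)$. Then $\partial_t(K^*K)+i[h_1,K^*K]=0$. By (5.2),
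$$\tfrac d{dt}\|K\Psi\|^2=\langle\Psi,\mathcal R_1(K^*K)\Psi\rangle=2\operatorname{Re}\langle K\Psi,\mathcal R_1(K)\Psi\rangle .$$
Apply the Cauchy–Schwarz inequality and integrate.

(b) We have
$$i[\mathsf H(t),a]=-ie^{it}\Big(\varepsilon\sum_j\mathsf G_j-\int G_y\varrho_t(y)\,dy\Big),\qquad\partial_tM_j+i[h_j,M_j]=ie^{it}\mathsf G_j .$$
Thus $\tilde a(t)=a+\varepsilon\sum_jM_j(t)-\bar M(t)$ satisfies
$$\partial_t\tilde a+i[\mathsf H,\tilde a]=\varepsilon\sum_j\mathcal R_j(M_j),\qquad\tilde a(T)=a.$$
Integrate the derivative of $\mathcal U(T,t)\tilde a(t)\Psi(t)$. ∎

**Proof of Theorem 3.** Take $A=0$, $\varrho=0$ and $\varepsilon n\le R$. We show by induction on $k$ that $\|w^k\mathcal U(T,t)w^{-k}\|\le C$ for $0\le t\le T\le1$. The dynamics is autonomous up to factors $e^{is\mathcal N}$, so it suffices to treat $t=0$. The case $k=0$ is unitarity.

Assume the bound for $k$. We have $\|w^{k+1}\Psi\|\le C(\|\Psi\|+\|w^ka\Psi\|)$. Lemma 5.1(b), the induction hypothesis and (4.9) with $\omega=w^k$ give
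$$\|w^{k+1}\Psi(T)\|\le C(1+R)\|w^{k+1}\Psi(0)\|+CR^2\int_0^T\|w^{k+1}\Psi(t)\|\,dt.$$
Gronwall's inequality completes the induction.

Iterating over unit time intervals proves the theorem for $H_\sigma$, uniformly in $\sigma$. It passes to $H$ by (2.1) and lower semicontinuity. ∎

The next estimate controls high frequencies on time average. It supplies the compactness that the energy bound provides in [G].

**Proposition 5.2.** *Fix $R,T>0$ and Schwartz functions $f$ and $V$. Put $f_t=e^{it\Delta}f$, and let*
$$O_\Lambda(t)=(1-\chi_\Lambda(p_1))V(x_1)\qquad\text{or}\qquad O_\Lambda(t)=|f_t\rangle\langle f_t|_1\,a(G^>_{x_1}).$$
*There are finite constants $\eta_\Lambda$, tending to $0$ as $\Lambda\to\infty$, such that for all $\sigma$, $\varepsilon$ and $n\le R/\varepsilon$,*
$$\|O_\Lambda(t)e^{-itH_\sigma/\varepsilon}\Psi\|_{L^2(0,T)}\le\eta_\Lambda\|w^3\Psi\| .$$

*Proof.* By Theorem 3 for $H_\sigma$ and time translation, we may take $T=1$. The factor $e^{it\mathcal N}$ does not change the norm in question. We therefore use (5.1) with $A=0$ and $\varrho=0$. Below, $\eta_\Lambda$ may change from line to line.

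The operator $O_\Lambda$ maps different phonon sectors to orthogonal subspaces. By Lemma 3.2(d), its restriction to sector $m$ satisfies $[\,\cdot\,]_{\lambda_m}\le[\,\cdot\,]_1\le\eta_\Lambda w_m$. Hence
$$\|O_\Lambda\psi\|_{L^2(I)}\le\eta_\Lambda\|\psi\|_{X(w^{5/3})}.$$

In the first case $\delta_yO_\Lambda=0$. In the second, $\delta_yO_\Lambda(s)$ is a phase times $|f_s\rangle\langle f_s|\,\langle G^>_x,G_y\rangle$. By Plancherel's theorem its norm is at most
$$C\|f\|_2\|f_s\|_\infty\|v^>v_\sigma\|_2\le C\Lambda^{-(d-2)/2}.$$

Together with (4.6) and (4.7), these bounds give
$$\|O_\Lambda(s)U(s,t)\psi\|_{L^2_s(t,1)}+\sup_y\big\|\delta_y\big(O_\Lambda(s)U(s,t)\big)\psi\big\|_{L^2_s(t,1)}\le\eta_\Lambda\|w^3\psi\| .$$
Apply Lemma 5.1(a) with final time $s$ and $O=O_\Lambda(s)$. Take the $L^2$ norm in $s$, and use Minkowski's inequality and Theorem 3. ∎

## 6. Proof of Theorem 2

We use the following standard law-of-large-numbers estimate; compare [P].

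**Lemma 6.1.** *Let $\pi$ be an orthogonal projection on $L^2$ and $q=1-\pi$. Let $Y:L^2\otimes\mathcal K\to L^2\otimes\mathcal K'$ be bounded, with $\pi Y\pi=0$. If $\Xi\in(L^2)^{\otimes n}\otimes\mathcal K$ is symmetric in the $n$ variables, then*
$$\Big\|\sum_{l=1}^nY_l\Xi\Big\|\le\|Y\|\big(2n\|q_1\Xi\|+\sqrt n\,\|\Xi\|\big).$$

*Proof.* Write $Y=Yq+B$ with $B=qY\pi$. The first part contributes at most $n\|Y\|\|q_1\Xi\|$. For $i\ne l$ we have $\langle B_i\Xi,B_l\Xi\rangle=\langle B_iq_l\Xi,B_lq_i\Xi\rangle$. Therefore $\|\sum_lB_l\Xi\|^2\le\|Y\|^2(n\|\Xi\|^2+n^2\|q_1\Xi\|^2)$. ∎

First let $\sigma<\infty$ and $\Psi\in\mathcal D$. Let $(u_t,\alpha_t)$ solve the cutoff version of (LP). The Weyl shift $\mathcal V(\alpha)=\exp((a^*(\alpha)-a(\alpha))/\varepsilon)$ preserves $\mathcal D$ and satisfies $\mathcal V(\alpha)^*a\mathcal V(\alpha)=a+\alpha$. Set
$$\Psi(t)=e^{it\mathcal N}\mathcal V(\alpha_t)^*e^{-itH_\sigma/\varepsilon}\Psi .$$

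Up to a scalar, the shift adds
$$\sum_jA_{\alpha_t}(x_j)+\varepsilon^{-1}\big(a(\alpha_t-i\dot\alpha_t)+a^*(\alpha_t-i\dot\alpha_t)\big)$$
to the generator. By (LP), and after removing a phase, $\Psi(t)$ evolves by (5.1) with
$$A(t)=A_{\alpha_t},\qquad\varrho_t=|u_t|^2,\qquad n=N=1/\varepsilon.$$
By (2.2) we may take $L=C\sup_t\|\alpha_t\|_2$. Note also that $U^0(s,t)u_t=u_s$.

Put
$$b(t)=\|q_t\Psi(t)\|+\|a\Psi(t)\|+N^{-1/2}.$$
Then $b^2\asymp\beta+N^{-1}$. Each of $\|r\Psi(t)\|$, $\|q_tw\Psi(t)\|$ and $N^{-1/2}\|w\Psi(t)\|$ is at most $b(t)$. Let $T\le1$.

*The remainders.* Let $K$ be $M_j(t)$, or $q_TU_1(T,t)$ with $j=1$. By (4.9) and (4.7), $\sup_y\|(\delta_yK)w^{-1}\|\le C$. With $K'=\int(\delta_yK)|u_t(y)|^2dy$, we have
$$\mathcal R_j(K)=\frac1N\sum_{l\ne j}(\delta_{x_l}K-K')-\frac1NK'.$$
Apply Lemma 6.1 in the variables $l\ne j$, with $\pi=|u_t\rangle\langle u_t|$, $Y_l=(\delta_{x_l}K-K')w^{-1}$ and $\Xi=w\Psi(t)$. This gives
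$$\|\mathcal R_j(K)\Psi(t)\|\le Cb(t).$$

*The initial terms.* Since $q_TU^0(T,0)=U^0(T,0)q_0$, estimate (4.10) gives
$$\|q_TU_1(T,0)\Psi(0)\|\le Cb(0).$$
Moreover $\bar M(0)=\langle u_0,M^0(0)u_0\rangle_{L^2_x}$. Lemma 6.1 therefore applies to $Y=M^0(0)-\bar M(0)$. Combined with (4.10), it yields
$$\Big\|\Big(\frac1N\sum_jM_j(0)-\bar M(0)\Big)\Psi(0)\Big\|\le Cb(0).$$

The two parts of Lemma 5.1 now give
$$b(T)\le Cb(0)+C\int_0^Tb(t)\,dt .$$
Gronwall's inequality and iteration over unit time intervals prove the estimate with cutoff.

Let $\sigma\to\infty$. By (2.1), (2.3) and the closedness of $a$, the estimate holds without cutoff. It extends to $\Psi\in D(\mathcal N^{1/2})$ by density and lower semicontinuity. If $u_0\in H^1$, energy conservation and (2.4) bound $\|\alpha_t\|_2$ uniformly in $t$. ∎

## 7. Proof of Theorem 1

### Step 1. Reduction to bounded numbers

We first recall why $\rho_\varepsilon\to\mu$ and $\rho'_\varepsilon\to\mu'$ imply
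$$\|\mu-\mu'\|_{TV}\le\limsup\|\rho_\varepsilon-\rho'_\varepsilon\|_1. \tag{7.1}$$
A trigonometric polynomial $F=\sum_jc_je^{2i\operatorname{Re}\langle\xi_j,\cdot\rangle}$ has anti-Wick quantization $\sum_jc_je^{-\varepsilon\|\xi_j\|^2/2}\mathcal W(\xi_j)$, whose norm is at most $\sup|F|$. These polynomials form an algebra that generates the Borel $\sigma$-field. They therefore determine the total variation norm, and (7.1) follows.

Let $P_R=\mathbf 1(N_1+N_2\le R)$ and $\rho^R_\varepsilon=P_R\rho_\varepsilon P_R/\operatorname{Tr}(P_R\rho_\varepsilon)$. By (T),
$$e(R):=\limsup_{\varepsilon\to0}\|\rho_\varepsilon-\rho_\varepsilon^R\|_1\to0\qquad(R\to\infty).$$
Theorem 3 and the conservation of $N_1$ show that $\rho^R_\varepsilon(t)$ satisfies (T). Hence so does $\rho_\varepsilon(t)$.

Suppose the theorem is known for states supported in $\operatorname{Ran}P_R$. By (AN), every subsequence has a further subsequence along which $\rho^R_\varepsilon\to\mu^R$. By (7.1), $\|\mu^R-\mu_0\|_{TV}\le e(R)$. Along this subsequence,
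$$\limsup\Big|\operatorname{Tr}\rho_\varepsilon(t)\mathcal W(\xi)-\int e^{2i\operatorname{Re}\langle\xi,\Phi_t(z)\rangle}d\mu_0\Big|\le2e(R).$$
The same bound then holds along the full sequence. Letting $R\to\infty$ gives the theorem.

We may thus assume $\rho_\varepsilon=P_R\rho_\varepsilon P_R$. Fix $T>0$. By (2.1), choose $\sigma=\sigma(\varepsilon)\to\infty$ so that replacing $H$ by $H_\sigma$ changes $\rho_\varepsilon(t)$ by at most $\varepsilon$ in trace norm on $[0,T]$. We make this replacement. By Theorem 3,
$$\sup_{\varepsilon,\ t\le T}\operatorname{Tr}\rho_\varepsilon(t)(N_1+N_2)^k<\infty\qquad\text{for all }k. \tag{7.2}$$

### Step 2. The equation for the characteristic function

Let $\mathcal T=\mathcal S(\mathbb R^d)\oplus C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\mathsf L=(-\Delta)\oplus1$. Put
$$\xi_t=(f_t,g_t)=e^{-it\mathsf L}\xi,\qquad\Theta_\varepsilon(t,\xi)=\operatorname{Tr}\rho_\varepsilon(t)\mathcal W(\xi_t).$$
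In this section $A_\alpha$ has no cutoff, and $A^\sigma_\alpha$ is built from $v_\sigma$. For $\xi\in\mathcal T$ and $z=(u,\alpha)$ define
$$b_{t,\xi}(z)=2\operatorname{Re}\langle if_t,A_\alpha u\rangle+\int A_{ig_t}|u|^2 .$$
Let $b^\sigma_{t,\xi}$ be the same expression with $A^\sigma$. By (2.2), $|b_{t,\xi}(z)|\le C_\xi\|z\|^2$ for $t\le T$.

The interaction $H_\sigma-H_0$ is the Wick quantization of $\int A^\sigma_\alpha|u|^2$. Conjugation by $\mathcal W(\xi_t)$ shifts Wick symbols by $i\varepsilon\xi_t$. Expanding this cubic symbol gives
$$\partial_t\Theta_\varepsilon(t,\xi)=i\operatorname{Tr}\big[\rho_\varepsilon(t)\mathcal W(\xi_t)(b^\sigma_{t,\xi})^{\rm Wick}\big]+O(\varepsilon). \tag{7.3}$$
The error is uniform in $\sigma$ and $t\le T$. Indeed, the remaining terms are a bounded constant and linear symbols whose coefficients $v_\sigma\widehat{|f_t|^2}$ and $A^\sigma_{ig_t}f_t$ are bounded in $L^2$.

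Define the truncated symbol
$$b_{t,\xi,\Lambda}(z)=2\operatorname{Re}\langle if_t,A_{\chi_\Lambda\alpha}u\rangle+\langle u,\chi_\Lambda(p)A_{ig_t}u\rangle .$$
It is quadratic in $(z,\bar z)$, with Hilbert–Schmidt kernels. We claim that
$$E_{\varepsilon,\Lambda}(t):=\partial_t\Theta_\varepsilon(t,\xi)-i\operatorname{Tr}\big[\rho_\varepsilon(t)\mathcal W(\xi_t)b_{t,\xi,\Lambda}^{\rm Wick}\big]$$
is bounded in $L^2(0,T)$ for each fixed $\Lambda$, and that
$$\lim_{\Lambda\to\infty}\limsup_{\varepsilon\to0}\|E_{\varepsilon,\Lambda}\|_{L^2(0,T)}=0. \tag{7.4}$$

We use the usual number estimates. A quadratic Wick operator is bounded by $N_1+N_2+1$ times a multiple of the Hilbert–Schmidt norm of its kernel. For a symbol $\langle z,Bz\rangle$, the operator norm of $B$ suffices.

For fixed $\Lambda$ we have $\|(v_\sigma-v)\chi_\Lambda\|_2\to0$, and also $\|A^\sigma_{ig_t}-A_{ig_t}\|_\infty\to0$. By (7.2), these differences contribute $o(1)$ as $\varepsilon\to0$. The rest of $b^\sigma_{t,\xi}-b_{t,\xi,\Lambda}$ is $2\operatorname{Im}(Q_1+Q_2)+Q_3$, where
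$$Q_1=\int\bar f_t(x)\langle\alpha,G_x^>\rangle u(x)\,dx,\qquad Q_2=\int\bar f_t(x)\langle G_x^>,\alpha\rangle u(x)\,dx,$$
$$Q_3=\langle u,(1-\chi_\Lambda(p))A_{ig_t}u\rangle .$$

By diagonalizing $\rho_\varepsilon$, it suffices to estimate these terms uniformly for $\Psi_t=e^{-itH_\sigma/\varepsilon}\Psi$, with $\Psi\in\operatorname{Ran}P_R$ normalized. Let $\Psi_t^{(n)}$ be the $n$-particle component.

- The symbol $Q_1$ has the form $\langle z,Bz\rangle$ with $\|B\|\le C\Lambda^{-(d-1)/2}\|f_t\|_\infty$. Its contribution is $O(\Lambda^{-(d-1)/2})$.

- For $Q_3$, symmetry gives
$$\|Q_3^{\rm Wick}\Psi^{(n)}_t\|\le\varepsilon n\,\|(1-\chi_\Lambda(p_1))A_{ig_t}(x_1)\Psi_t^{(n)}\|.$$
Here $A_{ig_t}=\cos t\,A_{ig}+\sin t\,A_g$, and both $A_{ig}$ and $A_g$ are Schwartz functions. Proposition 5.2 bounds the contribution in $L^2(0,T)$ by $C\eta_\Lambda$.

- For $Q_2$ we have
$$\|Q_2^{\rm Wick}\Psi_t^{(n)}\|=\sqrt{\varepsilon n}\,\|\langle f_t|_1\,a(G^>_{x_1})\Psi_t^{(n)}\|,$$
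so Proposition 5.2 applies again. For the adjoint term,
$$\big|\langle\Psi_t,\mathcal W(\xi_t)(Q_2^{\rm Wick})^*\Psi_t\rangle\big|\le\|Q_2(\cdot-i\varepsilon\xi_t)^{\rm Wick}\Psi_t\|\le\|Q_2^{\rm Wick}\Psi_t\|+C\varepsilon .$$
The last step uses coefficient bounds of the same kind as in (7.3).

In the last two cases, different particle sectors have orthogonal images, so the bounds can be summed over $n\le R/\varepsilon$. This proves the claim.

### Step 3. Passage to the limit

For $\xi\in\mathcal T$, the claim with $\Lambda=1$ bounds $\partial_t\Theta_\varepsilon(\cdot,\xi)$ in $L^2(0,T)$. By (7.2), $\Theta_\varepsilon(t,\cdot)$ is locally Lipschitz on $Z$, uniformly in $t$ and $\varepsilon$.

By the Arzelà–Ascoli theorem and (AN), every subsequence has a further subsequence along which $\rho_\varepsilon(t)\to\mu_t$ for all $t\in[0,T]$. Each moment of $\mu_t$ is bounded uniformly in $t$. It suffices to show that $\mu_t=(\Phi_t)_\#\mu_0$.

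For a quadratic symbol $b$ with Hilbert–Schmidt kernels,
$$\operatorname{Tr}\big[\rho_\varepsilon(t)\mathcal W(\xi)b^{\rm Wick}\big]\to\int e^{2i\operatorname{Re}\langle\xi,z\rangle}b(z)\,d\mu_t(z). \tag{7.5}$$
To see this, use the number estimates to reduce to finite-rank kernels. Up to $O(\varepsilon)$, the operator is then a combination of products $\Pi(\eta_1)\Pi(\eta_2)$. The functions
$$(s_1,s_2)\mapsto\operatorname{Tr}\rho_\varepsilon(t)\mathcal W(\xi)\mathcal W(s_1\eta_1)\mathcal W(s_2\eta_2)$$
converge pointwise, and (7.2) bounds their derivatives locally uniformly. Their second derivatives at the origin therefore converge, which gives (7.5).

As $\Lambda\to\infty$, $b_{t,\xi,\Lambda}\to b_{t,\xi}$ pointwise on $Z$, with the bound $C_\xi\|z\|^2$. Put $\nu_t=(e^{it\mathsf L})_\#\mu_t$. From (7.4), (7.5) and dominated convergence we obtain, for $\xi\in\mathcal T$,
$$\int e^{2i\operatorname{Re}\langle\xi,z\rangle}d(\nu_t-\mu_0)=i\int_0^t\!\!\int b_{s,\xi}(e^{-is\mathsf L}z)\,e^{2i\operatorname{Re}\langle\xi,z\rangle}d\nu_s(z)\,ds. \tag{7.6}$$

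### Step 4. Identification of the limit

Choose an orthonormal basis $(e_i)$ of the real Hilbert space $Z$, consisting of vectors $(f,0)$ and $(0,g)$ in $\mathcal T$. It identifies $Z$ with a Borel subset of $\mathbb R^{\mathbb N}$. Set $c^i(t,z)=\frac12b_{t,e_i}(e^{-it\mathsf L}z)$ on $Z$, and $c^i=0$ elsewhere.

The symbol $b_{t,\xi}$ is real-linear in $\xi$. Fourier inversion in finitely many coordinates turns (7.6) into the continuity equation for $(\nu_t,c)$. Weak continuity of $\nu_t$ and integrability of $c^i$ follow from (7.6) and the moment bounds. So (AT) applies.

By Fubini's theorem, almost every curve $\gamma$ provided by (AT) satisfies $\gamma(0)\in Z$ and $\int_0^T\|\gamma(t)\|_Z^4dt<\infty$. For almost every $t$, put $(u_t,\alpha_t)=e^{-it\mathsf L}\gamma(t)$. The equations $\dot\gamma^i=c^i$ are the coordinates of the Duhamel form of (LP).

By (2.2), $A_\alpha u\in L_t^{4/3}L^{2d/(d+1)}$. The Duhamel expression for $u$ therefore lies in $C_tL^2\cap L^4_tL^{2d/(d-1)}\cap L^2_tL^{2d/(d-2)}$. It has the same coordinates as $u$, so it equals $u$. By (2.2) again, the source in the equation for $\alpha$ lies in $L^1_tL^2$, so $\alpha\in C_tL^2$.

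Thus $(u,\alpha)$ belongs to the uniqueness class, and $\gamma(t)=e^{it\mathsf L}\Phi_t(\gamma(0))$ for all $t$. Taking marginals gives $\mu_t=(\Phi_t)_\#\mu_0$. ∎

## 8. Proof of Theorem 4

Let $g_*=ve^{-|k|^2}$ and $\xi_*=(0,g_*)$. We construct random classical data $z^K$, $K\in\mathbb N$, with two properties:

1. $\mathbb E|\langle\xi,z^K\rangle|^2\to0$ for every $\xi\in Z$.
2. There are $t,c>0$ such that $\operatorname{Re}\langle\xi_*,\Phi_t(z^K)\rangle\le-c$ almost surely, for all large $K$.

Let $\rho_{\varepsilon,K}$ be the corresponding mixture of coherent states. Its characteristic function is $e^{-\varepsilon\|\xi\|^2/2}\,\mathbb Ee^{2i\operatorname{Re}\langle\xi,z^K\rangle}$.

For fixed $K$, Theorem 1 applies. We can therefore choose $\varepsilon_K\downarrow0$ so that $\Pi(\xi_*)<-c$ has probability at least $1/2$ in the state $\rho_{\varepsilon_K,K}(t)$. Then $\rho_{\varepsilon_K,K}\to\delta_0$, while $\rho_{\varepsilon_K,K}(t)\not\to\delta_0$.

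In case (a) the field datum will be zero, so $N_2=0$. In case (b) the mass will be one. Conditioning on $N_1\le2$ then changes the state by $o(1)$ in trace norm.

We take $z^K=(u_0(\cdot-Y),e^{-ik\cdot Y}\alpha_0)$, where $(u_0,\alpha_0)$ is deterministic and $Y$ is uniform in the ball of radius $\ell$. These translations commute with $\Phi_t$. By Plancherel's theorem, for $\xi=(f,g)$,
$$\mathbb E|\langle\xi,z^K\rangle|^2\le C\ell^{-d}\int\big(|\hat f|^2|\hat u_0|^2+|g|^2|\alpha_0|^2\big)dk. \tag{8.1}$$

For any solution put $\tilde\alpha_t=\alpha_t-e^{-it}\alpha_0$. The function $\langle g_*,G_x\rangle$ is a Gaussian average of $c_d|x|^{-1}$, so it is at least $c\langle x\rangle^{-1}$. For $t\le1$, Duhamel's formula gives
$$\operatorname{Re}\langle g_*,\tilde\alpha_t\rangle\le-c\int_0^t\sin(t-s)\int\langle x\rangle^{-1}|u_s|^2dx\,ds. \tag{8.2}$$
Let $\zeta$ be an $L^2$-normalized centred Gaussian.

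**(a)** Take $u_0=\sqrt K\zeta$, $\alpha_0=0$ and $\ell=K$. Then (8.1) is $O(K^{1-d})$.

Energy conservation and (2.4) give $\|\nabla u_s\|_2\le CK^{3/2}$. We also have $|\frac d{ds}\int\langle x\rangle|u_s|^2|\le2\|u_s\|_2\|\nabla u_s\|_2$. Every translated solution therefore satisfies $\int\langle x\rangle|u_s|^2\le CK^2$ for $s\le1$.

Since the mass is $K$, the Cauchy–Schwarz inequality gives $\int\langle x\rangle^{-1}|u_s|^2\ge c$. Now (8.2) gives property 2.

**(b)** Choose a real, even $a_0\in C_c^\infty(\mathbb R^d\setminus\{0\})$ such that the Schwartz function $V=A_{a_0}$ satisfies
$$e_0:=\|\nabla\zeta\|_2^2+\int V\zeta^2<0.$$
A large negative multiple of a nonzero, nonnegative even function will do. Take
$$u_0=K^{d/2}\zeta(K\,\cdot),\qquad\alpha_0=K^{(3-d)/2}a_0(\cdot/K),\qquad\ell=1.$$
Then (8.1) is at most $CK^{-d}\|f\|_2^2+CK^{3-d}\int_{|k|\ge cK}|g|^2$, which tends to zero.

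We have $A_{e^{-it}\alpha_0}(x)=K^2\cos t\,V(Kx)$. For the untranslated solution put $J(t)=\int V(Kx)|u_t|^2dx$. Duhamel's formula gives
$$2\operatorname{Re}\langle e^{-it}\alpha_0,\tilde\alpha_t\rangle=K^2\int_0^t\sin s\,J(s)\,ds.$$
Energy conservation therefore reads
$$\mathcal E(u_t,\tilde\alpha_t)+K^2\cos t\,J(t)+K^2\int_0^t\sin s\,J(s)\,ds=K^2e_0 .$$
By (2.4), $\mathcal E(u_t,\tilde\alpha_t)\ge-C$. Hence, for $t$ in a fixed interval $[0,t_*]$ and $K$ large,
$$\cos t\,J(t)\le e_0+(1-\cos t)\|V\|_\infty+CK^{-2}\le e_0/2.$$

Since $\sup_{|x|\ge1}|V(Kx)|\to0$, a fixed positive mass remains in the unit ball during $[0,t_*]$. After translation by $|Y|\le1$, the right side of (8.2) at $t=t_*$ is at most a fixed negative constant. Finally, $\int|g_*||\alpha_0|\,dk\to0$. This gives property 2. ∎
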